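\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sR}{\mathsf{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\touch}{\mathrm{touch}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\open}{\mathrm{open}}
\newcommand{\close}{\mathrm{close}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\oinv}{oinv}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{A short proof of the augmented web basis theorem}
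\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kim's theorem that augmented $SL_3$ webs index a rotation invariant basis of the flamingo Specht module $S^{(d^3,1^{n-3d})}$. We show that each web invariant is an average of determinants, with edges weighted by cube roots of unity. Spanning then follows from a comparison of orders of vanishing. A left-to-right sweep shows that the number of webs is at most the dimension of the module.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of J. Kim \cite{Kim}, which provides a \emph{web basis} for the Specht module of shape $(d,d,d,1^{n-3d})$. In the sense of C. Fraser, R. Patrias, O. Pechenik, and J. Striker \cite{FPPS}, this is a basis indexed by a topologically defined family of diagrams in a disk. The long cycle and the long element of $\mathfrak{S}_n$ rotate and reflect the diagrams, up to sign, and adjacent transpositions act through local skein relations.

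The classical examples are noncrossing matchings, for the shape $(d,d)$, and the $SL_3$ webs of G. Kuperberg \cite{Kuperberg}, for the shape $(d,d,d)$. B. Rhoades \cite{Rhoades} extended the first example to $(d,d,1^{n-2d})$ using noncrossing set partitions. The jellyfish invariants of \cite{PPS,FPPS} realize his basis by polynomials, and make sense for all the \emph{flamingo} shapes $(d^r,1^{n-rd})$. For $r=3$, however, there are too few noncrossing set partitions to give a basis. Kim supplied the missing diagrams, which he calls \emph{augmented webs}, and attached to each a signed, weighted sum over edge labellings.

Kim's proof has two parts. To show that his polynomials span, he verifies a list of skein relations by tabulating the labellings near each local configuration. To count the webs, he passes from standard tableaux through weakly noncrossing set partitions to $m$-diagrams, and inverts the last step using the theory of reduced plabic graphs.

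We keep this division into spanning and counting, and replace both arguments. Give the three edges at each white vertex weights that sum to zero. These weights determine an $n\times n$ determinant which lies in the Specht module by Laplace expansion. Kim's polynomial is the average of this determinant over the weightings by the three cube roots of unity. This accounts for the weight $-\frac12$ in his definition, which is left unexplained in \cite{Kim}: it is the real part of a primitive cube root of unity. The determinant is a binary cubic in the weights at each white vertex, so modulo smaller graphs it is a multiple of the product of all the weights. At a short cycle or a black vertex of low degree it vanishes to higher order than this product does. This one observation replaces all of the reduction rules. For the count we need only an injection from webs to words, which we obtain by sweeping across the web. The outside facts used are Euler's formula and the irreducibility of Specht modules.

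Several ingredients are borrowed. The crossing rule (Proposition~\ref{crossing}), the words of Definition~\ref{words}, and the leading term argument of Proposition~\ref{leading} are Kim's. The link between triples of matchings, products of three minors, and webs is due to T. Lam \cite{Lam}; see also \cite{FLL}. Placing vectors at the vertices of one color and linear relations at the others is the viewpoint of \cite{AGPR}. Our strand diagrams are the triple crossing diagrams of D. Thurston \cite{Thurston}, related to plabic graphs in \cite{Postnikov,FWZ}, and Lemma~\ref{strands} is a standard curvature argument. The sweep is in the spirit of the growth algorithms of \cite{KK,Tymoczko}.

Section 2 contains the definitions and the statement of the theorem, along with a needed amendment to one sign in \cite{Kim}. In Section 3 we bound the number of augmented webs. In Section 4 we prove the determinantal formula. In Section 5 we show that the invariants span and finish the proof. Section 6 poses two problems.

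\section{Background}

\subsection{Specht modules}

Let $n\geq 3d\geq 3$, and put $\lambda=(d^3,1^{n-3d})$ and $\nu=n-3d+3$. Let $M=(x_{a,j})$ be a $\nu\times n$ matrix of variables, with $\mathfrak S_n$ acting by $\sigma\cdot x_{a,j}=x_{a,\sigma(j)}$. For $J\subseteq[n]$, write $M_J$ for the minor in the columns $J$ and the first $|J|$ rows. The \emph{Specht module} $S^\lambda$ is the complex span of the products
\begin{equation}\label{specht}
M_{J_1}M_{J_2}\cdots M_{J_d},\qquad J_1\sqcup\dots\sqcup J_d=[n],\quad |J_1|=\nu,\quad |J_2|=\dots=|J_d|=3.
\end{equation}
It is an irreducible $\mathfrak S_n$-module \cite{Sagan}.

Let $\mathcal U$ be the set of words $u=u_1\cdots u_n$ in which each of $1,2,3$ occurs $d$ times and each of $4,\dots,\nu$ occurs once. We write $x_u=\prod_j x_{u_j,j}$, and $\inv(u)$ for the number of inversions of $u$.

\subsection{Augmented webs}

A \emph{normal graph} has boundary vertices $1,\dots,n$ and interior vertices colored black or white. Each boundary vertex has a single edge, which goes to a black vertex. All other edges join a black vertex to a white one, and every white vertex has degree three. Multiple edges are allowed. The \emph{exceedance} is the number of black vertices minus the number of white vertices. A \emph{planar} normal graph is one drawn in a disk, up to isotopy, with $1,\dots,n$ in clockwise order on the boundary circle. It is a \emph{normal plabic graph} if every component meets the boundary.

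\begin{definition}
An \emph{augmented web} is a normal plabic graph whose black vertices have degree at least $3$ and whose interior faces have degree at least $6$. The set of augmented webs with $n$ boundary vertices and exceedance $d$ is denoted $AW(n,d)$.
\end{definition}

\subsection{Consistent labellings}

Let $G$ be a normal graph of exceedance $d$. A \emph{matching} is a set $E$ of edges covering each interior vertex exactly once. It covers a set $\partial E$ of $d$ boundary vertices.

A \emph{perfect orientation} $\cO$ directs the edges so that boundary edges point inward, each white vertex has one incoming edge, each black vertex has at most one outgoing edge, and a sink can be reached from every vertex. It also includes a numbering of the $d$ sinks. The set $I$ of edges directed from black to white pairs the white vertices with the black vertices that are not sinks. For a matching $E$, the symmetric difference $E\triangle I$ consists of cycles and of paths joining $\partial E$ to the sinks. The sink joined to $j\in\partial E$ is the \emph{origin} of $j$. Let $\cyc(E)$ be the number of cycles, and let $\oinv(E)$ be the number of pairs $j<j'$ in $\partial E$ whose origins are in the opposite order.

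A \emph{consistent labelling} $\ell$ assigns a subset $\ell(e)\subseteq[\nu]$ to each edge. The labels at an interior vertex are disjoint. Their union equals $\{1,2,3\}$ at a white vertex and contains $\{1,2,3\}$ at a black vertex. The labels of boundary edges are singletons, among which each of $4,\dots,\nu$ occurs once. Equivalently, $\ell$ consists of a boundary word $u\in\mathcal U$ and three matchings $E_a=\{e: a\in\ell(e)\}$, for $a=1,2,3$, with $\partial E_a=u^{-1}(a)$. Define
\begin{align*}
\sign(\ell,\cO)&=(-1)^{\inv(u)+\#\{e\in I\,:\,|\ell(e)|\text{ is even}\}}\prod_{a=1}^3(-1)^{\oinv(E_a)+\cyc(E_a)},\\
[G,\cO]&=\sum_{\ell}\sign(\ell,\cO)\left(-\tfrac12\right)^{\#\{e\,:\,|\ell(e)|=2\}}x_u .
\end{align*}

\begin{theorem}[Kim \cite{Kim}]\label{main}
For any choice of perfect orientations $\cO_W$, the polynomials $[W,\cO_W]$ with $W\in AW(n,d)$ form a basis of $S^{(d^3,1^{n-3d})}$. If $\sigma\in\mathfrak S_n$ is a rotation or reflection of the disk, then $\sigma\cdot[W,\cO]=\sign(\sigma)[\sigma W,\sigma\cO]$.
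\end{theorem}

\begin{remark}
The sign printed in \cite{Kim} counts only the cycles of length $2$ modulo $4$. Every cycle of $E\triangle I$ is a directed cycle of $\cO$. So the two rules agree unless $\cO$ has a directed cycle of length divisible by $4$, and in particular they agree for all acyclic orientations.

In the remaining case the amendment is necessary. Take $W\in AW(12,4)$ with an octagonal face. Each black vertex of the octagon has one boundary edge, which we label $3$. Each white vertex is joined to a further black vertex with two boundary edges, which we label $1$ and $2$. This boundary word has four labellings, of weights $1,1,\frac1{16},\frac1{16}$. The printed rule gives it the coefficient $\pm\frac{15}8$ when the sinks lie on the octagon, and $\pm\frac{17}8$ when the octagon is a directed cycle. This conflicts with the statement in \cite{Kim} that $\cO$ affects only the overall sign. The second polynomial is not even in $S^\lambda$: applying $\sum_j x_{1,j}\,\partial/\partial x_{3,j}$, which kills $S^\lambda$, leaves the coefficient $\pm\frac{17}{8}$ on our word with one $3$ changed to a $1$.
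\end{remark}

\section{Counting augmented webs}

In this section we encode augmented webs by the following words.

\begin{definition}\label{words}
Let $L(n,d)$ be the set of words of length $n$ in the letters $0,1,2,3$ such that
\begin{enumerate}
\item each of $1,2,3$ occurs $d$ times;
\item every prefix has at least as many $1$s as $2$s, and at least as many $2$s as $3$s;
\item every $0$ is preceded by more $2$s than $3$s.
\end{enumerate}
\end{definition}

\begin{proposition}\label{count}
For each $n$ there is an injection $\bigsqcup_d AW(n,d)\to\bigsqcup_d L(n,d)$, where $1\le d\le n/3$.
\end{proposition}

We first turn a web into a sequence of operations on a stack, and then record each operation by one letter.

\subsection{Strands}

Let $W$ be an augmented web. Thicken each black vertex into a shaded polygon whose corners are the far ends of its edges. The sides of these polygons form a plane graph $\Gamma$, from which $W$ can be recovered. In $\Gamma$ the boundary vertices have degree two. The white vertices have degree six, and we call them \emph{crossings}. The unshaded regions come from the faces of $W$, and an interior face of degree $2k$ gives a region with $k$ corners. Hence
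\begin{equation}\label{three}
\text{every region that does not contain an arc of the boundary circle has at least three corners.}
\end{equation}
A \emph{strand} is a maximal walk in $\Gamma$ that goes straight through each crossing and stops at the boundary.

\begin{lemma}\label{strands}
\begin{enumerate}
\item[(a)] No strand is closed or crosses itself, and two strands cross at most once.
\item[(b)] If a crossing $p$ is not on the strand $s$, then $s$ does not cross all three strands through $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a cycle of $\Gamma$ through $k$ crossings and no boundary vertex, with $v$ crossings strictly inside it. Let $a_i\geq1$ be the number of corners inside $C$ at its $i$th vertex, so $a_i=3$ where $C$ goes straight. The disk bounded by $C$ has $k+v$ vertices and $k+3v+\frac12\sum(a_i-1)$ edges. By \eqref{three} it has at most $2v+\frac13\sum a_i$ regions. Euler's formula gives
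\[
\sum_i(3-a_i)\geq 6 .
\]
So $C$ turns at least three times, and if it turns exactly three times then $a_i=1$ at each turn. A failure of (a) would produce a cycle with at most two turns.

Suppose (b) fails. By (a), the three strands meet $s$ in distinct points, and the outer two form a triangle with $s$. The middle one enters this triangle across $s$, and by (a) it can leave only through $p$. Then the triangle has at least two corners inside it at $p$, a contradiction.
\end{proof}

\subsection{The sweep}

Draw the boundary as a horizontal line, with $1,\dots,n$ from left to right and $\Gamma$ below. Regard the two strand ends at a boundary vertex as consecutive points of the line. A \emph{cut} is a simple curve from the line down to infinity that avoids the crossings and strand ends, and crosses each strand at most once. Number the strands it meets $1,2,\dots$ from the top. They divide the cut into \emph{gaps}, with gap $0$ at the top and gap $g$ just below strand $g$.

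A gap is a \emph{wedge} if the two edges bounding it form a corner at their left ends. It is \emph{closed by one corner} if they form a corner at their right ends. By \eqref{three}, a wedge cannot be closed by one corner.

Start with a cut at the far left, and move it past the $2n$ strand ends in order. Let $z$ be the next end and let $s$ be its strand. If $s$ does not meet the cut, slide the top of the cut past $z$, so that $s$ becomes strand $1$. Call this step $\open$.

Otherwise $s$ is strand $r+1$ for some $r\geq0$. Consider the area enclosed by the cut, the line, and $s$. Strands $1,\dots,r$ enter this area and must leave it by crossing $s$. No other strand enters it, since it would cross $s$ twice. By Lemma~\ref{strands}(b) there is no crossing inside the area. So these $r$ strands run side by side to $s$ and cross it in consecutive pairs, and $r=2j$ is even. Move the cut to just beyond $s$, as in Figure~\ref{fig}. The result is again a cut. Call this step $\close_j$.

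\begin{figure}[ht]
\begin{tikzpicture}[xscale=.9,yscale=.55]
\draw (-1,0)--(7,0);
\draw[dashed] (0,0)--(0,-6.7);
\draw[dashed] (6,0)--(6,-6.7);
\draw[thick] (0,-1)--(3,-1.5)--(6,-2);
\draw[thick] (0,-2)--(3,-1.5)--(6,-1);
\draw[thick] (0,-3)--(1.5,-3.5)--(3,-4)--(6,-4);
\draw[thick] (0,-4)--(1.5,-3.5)--(3,-3)--(6,-3);
\draw[thick] (0,-6)--(6,-5);
\draw[very thick,red] (0,-5)--(1.5,-3.5)--(3,-1.5)--(4,0);
\node[above] at (4,0) {$z$};
\node[red] at (1,-4.7) {$s$};
\foreach \i in {1,...,6} {\node[left] at (0,-\i) {$\i$};}
\foreach \i in {1,...,5} {\node[right] at (6,-\i) {$\i$};}
\end{tikzpicture}
\caption{The step $\close_2$, with the old cut on the left and the new cut on the right.}
\label{fig}
\end{figure}

After the last end nothing remains to the right of the cut, so the sequence of steps determines $\Gamma$. The step $\close_j$ leaves the gaps $2j+2,2j+3,\dots$ unchanged, apart from lowering their numbers by one. Its effect on the higher gaps is visible in the figure:
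\begin{equation}\label{gaps}
\parbox{.85\textwidth}{If $j\geq1$, each of the old gaps $1,3,\dots,2j-1$ and $2j$ is closed by one corner, so none of them is a wedge. The new gaps $1,3,\dots,2j-1$ are wedges.}
\end{equation}

We keep track of wedges with a \emph{stack}, by which we mean a word in the letters $\sR,\sU,\sB$, read from the top down. Put $\sR'=\sU'=\sU$ and $\sB'=\sB$. The following are the \emph{moves}, where $j\geq0$ and $\gamma$ is any stack.
\[
\begin{array}{lll}
\push: & \gamma\to\sR\gamma, & \\[2pt]
\touch_j: & X_1\cdots X_jY\gamma\to\sB^jY'\gamma, & \text{if no $X_k$ is $\sR$, and $X_j=\sU$ when $j\geq1$},\\[2pt]
\pop_j: & X_1\cdots X_jY\gamma\to\sR^j\gamma, & \text{if no $X_k$ is $\sB$, and $Y\neq\sR$}.
\end{array}
\]

\begin{lemma}\label{moves}
Each augmented web gives a sequence of $n$ moves that begins and ends with the empty stack. The sequence determines the web.
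\end{lemma}

\begin{proof}
When the cut lies between two boundary vertices, its odd gaps are shaded and its even gaps are unshaded. Call the pair of gaps $2k-1,2k$ \emph{level} $k$. We maintain a stack with one letter for each level, so that the shaded gap of an $\sR$ level is a wedge and the unshaded gap of a $\sB$ level is a wedge. A $\sU$ makes no claim. Consider the two steps taken at a boundary vertex $i$.

\begin{itemize}
\item $\open$, $\open$. This adds a top level whose shaded gap is a wedge. Record $\push$.

\item $\close_j$, $\open$. By \eqref{gaps}, the shaded gaps of levels $1,\dots,j$ were not wedges, nor was the unshaded gap of level $j$. Afterwards the unshaded gaps of levels $1,\dots,j$ are wedges. The unshaded gap of level $j+1$ and everything below it are unchanged. Record $\touch_j$.

\item $\close_0$, $\close_j$. The first step lowers the gap numbers by one. So by \eqref{gaps}, the unshaded gaps of levels $1,\dots,j$ were not wedges, nor was the shaded gap of level $j+1$. The latter also holds for $j=0$, since that gap is then closed by the corner at $i$. Afterwards the shaded gaps of levels $1,\dots,j$ are wedges, and these levels are followed by the old levels $j+2,j+3,\dots$. Record $\pop_j$.
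\end{itemize}

Nothing else occurs. If $\open$ were followed by $\close_j$, the shaded region at $i$ would have at most two corners. If $\close_j$ with $j\geq1$ were followed by $\close_{j'}$, then $j'=0$ by \eqref{gaps}. Both edges at $i$ would then come from the same crossing, again contradicting \eqref{three}. Finally, the moves determine the steps, and hence the web.
\end{proof}

\subsection{From moves to words}

A \emph{coloring} of a stack replaces each $\sU$ by $\sG$ or $\sB$, in such a way that every $\sG$ has a $\sB$ somewhere below it. We read $\sR,\sG,\sB$ as red, green, and blue. Put $\overline\sR=\overline\sG=\sG$ and $\overline\sB=\sB$, and consider the following rules for colored stacks.
\[
\begin{array}{c|c|l|ll}
\text{rule}&\text{letter}&\text{move}&\text{effect}&\\ \hline
\text{(i)}&1&\push&\gamma\to\sR\gamma&\\
\text{(ii)}&0&\touch_0&Y\gamma\to\overline Y\gamma&\text{if $Y\gamma$ contains a $\sB$}\\
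\text{(iii)}&2&\touch_j&\sB^j\sR\gamma\to\sB^{j+1}\gamma&\\
\text{(iv)}&2&\touch_j&\sB^{j-1}\sG Y\gamma\to\sB^j\overline Y\gamma&\text{if $j\geq1$}\\
\text{(v)}&3&\pop_j&X_1\cdots X_j\sB\gamma\to\sR^j\gamma&\text{if no $X_k$ is $\sB$}
\end{array}
\]

\begin{proof}[Proof of Proposition~\ref{count}]
Take the sequence of moves of a web. We color its stacks from last to first so that every move follows one of the rules. The last stack is empty. Suppose the stack after some move has been colored. In the stack before the move, keep the colors on $\gamma$ and proceed as follows.

\begin{itemize}
\item For $\push$ there is nothing more to color, and rule (i) applies.

\item For $\pop_j$, color $Y$ blue and each $\sU$ among the $X_k$ green. Rule (v) applies.

\item For $\touch_j$, the colored stack after the move is $\sB^jZ\gamma$ with $Z\in\{\sG,\sB\}$. If $Y=\sR$ and $Z=\sB$, color every $X_k$ blue, and rule (iii) applies. Otherwise leave $Y$ red if it is $\sR$, and give it the color $Z$ if it is not. Then $\overline Y=Z$. Moreover $Y\gamma$ contains a $\sB$, because either $Y$ is blue or $Z$ is green. If $j=0$, rule (ii) applies. If $j\geq1$, color $X_j=\sU$ green and the other $X_k$ blue, and rule (iv) applies.
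\end{itemize}
In each case every green entry has a blue entry below it.

Now list the letters of the rules used. A $1$ adds a non-blue entry, a $2$ trades a non-blue entry for a blue one, and a $3$ removes a blue entry. A $0$ changes neither count and requires a blue entry to be present. Since the first and last stacks are empty, the word lies in some $L(n,d)$.

A colored stack and a letter determine the rule and the value of $j$. Indeed, for a $2$ we look at the first non-blue entry, and for a $3$ at the first blue entry. So reading the word from left to right recovers the moves, and by Lemma~\ref{moves} it recovers the web.
\end{proof}

\begin{example}
Let $W\in AW(7,2)$ have one white vertex, whose neighbors are joined to the boundary sets $\{1,2,7\}$, $\{3,4\}$, and $\{5,6\}$. Its word is $1210233$, as shown below.
\[
\begin{array}{l|ccccccc}
\text{move}&\push&\touch_0&\push&\touch_0&\touch_1&\pop_0&\pop_0\\
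\text{stack after the move}&\sR&\sU&\sR\sU&\sU\sU&\sB\sU&\sU&\emptyset\\
\text{coloring}&\sR&\sB&\sR\sB&\sG\sB&\sB\sB&\sB&\emptyset\\
\text{letter}&1&2&1&0&2&3&3
\end{array}
\]
\end{example}

\section{Web invariants as averages of determinants}

In this section $G$ is any normal graph of exceedance $d$, not necessarily planar, with $m$ white vertices. Fix an order on the black vertices and an order on the white vertices. These choices affect what follows only by an overall sign.

A \emph{weighting} $t$ assigns a complex number $t_e$ to each of the $3m$ edges at white vertices, so that the three weights at each white vertex sum to zero. Boundary edges have weight $1$. Form a matrix with a row for each black vertex, and a column for each white vertex followed by a column for each boundary vertex. Each entry is the total weight of the edges joining its two vertices. We write $\mathbf b$ for the unit column vector of the black vertex $b$. For a $d$-subset $J\subseteq[n]$, let $\Delta_J$ be the maximal minor that uses all the white columns and the boundary columns in $J$.

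\begin{definition}
Set
\[
D(G,t)=\sum_{u\in\mathcal U}(-1)^{\inv(u)}\,\Delta_{u^{-1}(1)}\Delta_{u^{-1}(2)}\Delta_{u^{-1}(3)}\,x_u .
\]
Let $\omega=e^{2\pi i/3}$. Define $[G]$ to be the average of $D(G,t)$ over the $6^m$ weightings in which the edges at each white vertex carry $1,\omega,\omega^2$ in some order.
\end{definition}

\begin{proposition}\label{average}
Let $\cO$ be a perfect orientation of $G$. Order the black vertices by listing first the partners in $I$ of the white vertices, in order, and then the sinks, in order. Then $[G]=[G,\cO]$.
\end{proposition}

\begin{proof}
Expanding the determinant gives $\Delta_J=\sum_{\partial E=J}\sign(E)\prod_{e\in E}t_e$, where $\sign(E)$ is the sign of the matching $E$ viewed as a bijection from columns to rows. So the terms of $D(G,t)$ are indexed by consistent labellings.

Compare $E$ with the bijection that sends each white vertex to its partner in $I$ and each $j\in J$ to its origin. The latter has sign $(-1)^{\oinv(E)}$. The two differ by a $(k+1)$-cycle for each path of $E\triangle I$ through $k$ white vertices, and by a $k$-cycle for each cycle through $k$ white vertices. These numbers $k$ sum to $|I\setminus E|$, so
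\[
\sign(E)=(-1)^{\oinv(E)+\cyc(E)+|I\setminus E|}.
\]
Since $\sum_a|I\setminus E_a|=\sum_{e\in I}(3-|\ell(e)|)$, the term of $\ell$ is $\sign(\ell,\cO)\prod_e t_e^{|\ell(e)|}x_u$.

The label sizes at a white vertex are $(1,1,1)$, $(3,0,0)$, or $(2,1,0)$ in some order. The corresponding products of weights average to $1$, $1$, and $\frac12(\omega+\omega^2)=-\frac12$.
\end{proof}

For $\sigma\in\mathfrak S_n$, let $\sigma G$ be obtained from $G$ by renaming each boundary vertex $j$ as $\sigma(j)$.

\begin{proposition}\label{member}
We have $D(G,t)\in S^\lambda$ and $\sigma\cdot D(G,t)=\sign(\sigma)D(\sigma G,t)$. The same therefore holds for $[G]$.
\end{proposition}

\begin{proof}
If the white columns are dependent, every $\Delta_J$ is zero. Otherwise the quotient of $\mathbb C^{m+d}$ by their span has dimension $d$. Let $v_j$ be the image of boundary column $j$ in this quotient. The sum of the entries is $0$ on each white column and $1$ on each boundary column. So we can choose coordinates on the quotient in which every $v_j$ has first coordinate $1$. There is a constant $\kappa$ with $\Delta_J=\kappa\det(v_j)_{j\in J}$ for all $J$. By Laplace expansion,
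\[
D(G,t)=\kappa^3\det\begin{bmatrix}
x_{1,1}v_1&\cdots&x_{1,n}v_n\\
x_{2,1}v_1&\cdots&x_{2,n}v_n\\
x_{3,1}v_1&\cdots&x_{3,n}v_n\\
x_{4,1}&\cdots&x_{4,n}\\
\vdots&&\vdots\\
x_{\nu,1}&\cdots&x_{\nu,n}
\end{bmatrix},
\]
where each of the first three blocks has $d$ rows. Permuting columns gives the second claim.

For the first claim, regroup the rows. The first rows of the three blocks, together with the last $\nu-3$ rows, form $M$. For $2\leq c\leq d$, the $c$th rows of the three blocks form the top three rows of $M$ with their columns rescaled. Laplace expansion along these groups writes $D(G,t)$ as a linear combination of the products \eqref{specht}.
\end{proof}

A set partition $\pi$ of $[n]$ into $d$ blocks gives a normal graph $G_\pi$ with one black vertex for each block and no white vertices. Here $\Delta_J=\pm1$ if $J$ meets every block, and $\Delta_J=0$ otherwise. Thus
\begin{equation}\label{jelly}
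[G_\pi]=\sum\pm x_u,\quad\text{summed over the $u\in\mathcal U$ having one each of $1,2,3$ in every block of $\pi$.}
\end{equation}

\begin{proposition}\label{leading}
We have $|L(n,d)|\leq\dim S^\lambda$.
\end{proposition}

\begin{proof}
Given $y\in L(n,d)$, let the $k$th block of $\pi(y)$ consist of the positions of the $k$th $1$, the $k$th $2$, the $k$th $3$, and each $0$ preceded by exactly $k-1$ letters $3$. By Definition~\ref{words}, $y$ reads $120\cdots03$ along every block.

Identify each $u\in\mathcal U$ in which $4,\dots,\nu$ appear in increasing order with the word obtained by replacing those letters by $0$. Order such words lexicographically by the triple
\[
\Big(\sum_{u_j=1}j,\ \sum_{u_j=2}j,\ -\sum_{u_j=3}j\Big),
\]
breaking ties arbitrarily. By \eqref{jelly}, the least such word appearing in $[G_{\pi(y)}]$ is $y$. So the elements $[G_{\pi(y)}]$ of $S^\lambda$ are linearly independent.
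\end{proof}

\section{Skein relations and spanning}

Let $P_m\subseteq S^\lambda$ be the span of the $[G]$ for planar normal graphs $G$ of exceedance $d$ with at most $m$ white vertices, and put $P_{-1}=0$. We show that the $P_m$ exhaust $S^\lambda$, and then that only augmented webs are needed to span them.

We will twice use the following \emph{elimination}. Suppose a white vertex $w$ has column $\mathbf z-\mathbf c$, where $z$ is a black vertex and $\mathbf c$ is zero in row $z$. By adding multiples of this column, we can replace $\mathbf z$ by $\mathbf c$ in every other column. We may then delete row $z$ and column $w$. This changes all the $\Delta_J$ by a common sign, which is $+1$ if $z$ and $w$ come first in their orders.

\begin{proposition}[Crossing rule]\label{crossing}
Let $G$ be a planar normal graph in which the boundary vertices $i$ and $i+1$ are joined to $p$ and $q$. Form $G_p$ by joining both to $p$, and $G_q$ by joining both to $q$. Form $G_{pq}$ by joining both to a new black vertex $z$, and joining a new white vertex to $z$, $p$, and $q$. List the new vertices first. These three graphs are planar, and the transposition $s_i=(i\ \,i+1)$ acts by
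\[
s_i\cdot[G]=[G]-[G_{pq}]-\tfrac12[G_p]-\tfrac12[G_q].
\]
\end{proposition}

\begin{proof}
The changes can be drawn in the face between $i$ and $i+1$, so the graphs are planar. Fix a weighting $t$ of $G$. Let $D(\mathbf a,\mathbf b)$ be $D(G,t)$ with the columns $i$ and $i+1$ replaced by $\mathbf a$ and $\mathbf b$. It is affine in each argument, because the three sets $u^{-1}(a)$ are disjoint.

In $G_{pq}$, give the new white vertex the column $\mathbf z+\omega\mathbf p+\omega^2\mathbf q$. Elimination replaces $\mathbf z$ by $\mathbf c=-\omega\mathbf p-\omega^2\mathbf q$, whose two coefficients sum to $1$. So $G_{pq}$ contributes
\[
D(\mathbf c,\mathbf c)=D(\mathbf p,\mathbf q)+D(\mathbf q,\mathbf p)+\omega^2D(\mathbf p,\mathbf p)+\omega D(\mathbf q,\mathbf q).
\]
Scaling a white column by a cube root of unity has no effect on $D$. It therefore suffices to average over the exchange of $\omega$ and $\omega^2$, and over the cube root weightings $t$. This gives $[G_{pq}]=[G]+[s_iG]-\frac12[G_p]-\frac12[G_q]$. Finally $[s_iG]=-s_i\cdot[G]$ by Proposition~\ref{member}.
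\end{proof}

\begin{lemma}\label{product}
If $G$ is a planar normal graph with $m$ white vertices, then for every weighting $t$,
\[
D(G,t)\equiv\Big(\prod_e t_e\Big)[G]\pmod{P_{m-1}}.
\]
\end{lemma}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Suppose $t_e=0$ for an edge $e$ at a white vertex $w$. The other two edges at $w$ have weights $\tau$ and $-\tau$. If $\tau=0$ or these edges have the same black end, then the column of $w$ vanishes and $D(G,t)=0$. Otherwise, elimination gives $D(G,t)=\pm\tau^3D(G',t')$, where $G'$ is obtained by deleting $e$ and contracting the other two edges, and $t'$ is the restriction of $t$. The graph $G'$ is planar with $m-1$ white vertices, so $D(G,t)\in P_{m-1}$ by induction.

Let $f$ be a linear functional on $S^\lambda$ that kills $P_{m-1}$. Then $f(D(G,t))$ is a homogeneous polynomial of degree $3m$ on the space of weightings. It vanishes on the $3m$ distinct hyperplanes $t_e=0$, so it is a constant times $\prod_e t_e$. This product is $1$ at every cube root weighting, so the constant is $f([G])$.
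\end{proof}

\begin{lemma}\label{reduce}
If a planar normal graph $G$ with $m$ white vertices is not an augmented web, then $[G]\in P_{m-1}$.
\end{lemma}

\begin{proof}
The graph has a cycle of length $2$ or $4$, or a black vertex of degree at most $2$. Indeed, suppose it has neither. Then every interior face has degree at least $6$. Also no component misses the boundary, since by Euler's formula a planar graph of minimum degree $3$ has a cycle of length at most $5$. So $G$ would be an augmented web.

Let $S$ be a set of edges at distinct white vertices. Define a weighting $t(\epsilon)$ as follows. At a white vertex meeting $S$, use the weights $\epsilon,1,-1-\epsilon$, with $\epsilon$ on the edge of $S$. At the other white vertices use $1,1,-2$. Then $\prod_e t_e(\epsilon)$ vanishes to order exactly $|S|$ at $\epsilon=0$. By Lemma~\ref{product}, it suffices to choose $S$ so that $D(G,t(\epsilon))$ vanishes to higher order.

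Suppose $G$ has a cycle of length $2k$ with $k\leq2$. Let $S$ consist of the third edge at each white vertex of the cycle. At $\epsilon=0$, these $k$ white columns are supported in $k$ rows and each has sum zero, so they are dependent. Hence $\epsilon$ divides every $\Delta_J$, and $\epsilon^3$ divides $D(G,t(\epsilon))$. Since $|S|=k<3$, we are done.

Otherwise $G$ has no multiple edges and has a black vertex $b$ of degree at most $2$. Let $\beta$ be the number of boundary neighbors of $b$, and let $S$ consist of its other edges, so that $|S|\leq2-\beta$. If $J$ contains no neighbor of $b$, then row $b$ of $\Delta_J$ is divisible by $\epsilon$. This holds for at least $3-\beta$ of any three disjoint sets $J$. So $\epsilon^{3-\beta}$ divides $D(G,t(\epsilon))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{average}, each $[W,\cO]$ equals $[W]$ for suitable vertex orders. The statement about rotations and reflections is then a case of Proposition~\ref{member}.

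The subspace $\bigcup_mP_m$ of $S^\lambda$ is stable under $\mathfrak S_n$ by Proposition~\ref{crossing}. It is nonzero by \eqref{jelly}, applied to a partition of $[n]$ into $d$ intervals of size at least $3$. Since $S^\lambda$ is irreducible, this subspace is all of $S^\lambda$. By Lemma~\ref{reduce} and induction on $m$, it is spanned by the $[W]$ with $W\in AW(n,d)$. In particular, $\dim S^\lambda\leq|AW(n,d)|$.

Now fix $n$ and sum over $1\leq d\leq n/3$. Propositions~\ref{count} and~\ref{leading} give
\[
\sum_d\dim S^{(d^3,1^{n-3d})}\leq\sum_d|AW(n,d)|\leq\sum_d|L(n,d)|\leq\sum_d\dim S^{(d^3,1^{n-3d})}.
\]
So $|AW(n,d)|=\dim S^\lambda$ for every $d$, and the spanning family is a basis.
\end{proof}

\section{Future Directions}

The determinant in Proposition~\ref{member} makes sense with $r$ blocks of rows in place of three, and it then lies in $S^{(d^r,1^{n-rd})}$. It is a binary form of degree $r$ in the weights at each white vertex. The case $r=3$ is special because three zeros determine a binary cubic up to scale. For larger $r$, a form of degree $r-3$ is left over at each white vertex.

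\begin{problem}
For $r>3$, is there a rotation invariant basis of $S^{(d^r,1^{n-rd})}$ indexed by normal plabic graphs whose white vertices are decorated with such forms?
\end{problem}

The equalities in the last proof show that the injection of Proposition~\ref{count} is a bijection, so rotation of webs induces a cyclic action on words. The following is a version of a problem from \cite{Kim}.

\begin{problem}
Describe this action directly on the words of Definition~\ref{words}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AGPR} N. Affolter, M. Glick, P. Pylyavskyy, and S. Ramassamy, \emph{Vector-relation configurations and plabic graphs}, Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem{FWZ} S. Fomin, L. Williams, and A. Zelevinsky, \emph{Introduction to cluster algebras. Chapter 7}, arXiv:2106.02160.

\bibitem{FLL} C. Fraser, T. Lam, and I. Le, \emph{From dimers to webs}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6087--6124.

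\bibitem{FPPS} C. Fraser, R. Patrias, O. Pechenik, and J. Striker, \emph{Web invariants for flamingo Specht modules}, Algebr. Comb. \textbf{8} (2025), 235--266.

\bibitem{KK} M. Khovanov and G. Kuperberg, \emph{Web bases for $\mathfrak{sl}(3)$ are not dual canonical}, Pacific J. Math. \textbf{188} (1999), 129--153.

\bibitem{Kim} J. Kim, \emph{Rotation invariant webs for three row flamingo Specht modules}, arXiv:2402.11994.

\bibitem{Kuperberg} G. Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem{Lam} T. Lam, \emph{Dimers, webs, and positroids}, J. Lond. Math. Soc. (2) \textbf{92} (2015), 633--656.

\bibitem{PPS} R. Patrias, O. Pechenik, and J. Striker, \emph{A web basis of invariant polynomials from noncrossing partitions}, Adv. Math. \textbf{408} (2022), 108603.

\bibitem{Postnikov} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

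\bibitem{Rhoades} B. Rhoades, \emph{A skein action of the symmetric group on noncrossing partitions}, J. Algebraic Combin. \textbf{45} (2017), 81--127.

\bibitem{Sagan} B. Sagan, \emph{The symmetric group}, 2nd ed., Graduate Texts in Mathematics, vol. 203, Springer, 2001.

\bibitem{Thurston} D. Thurston, \emph{From dominoes to hexagons}, arXiv:math/0405482.

\bibitem{Tymoczko} J. Tymoczko, \emph{A simple bijection between standard $3\times n$ tableaux and irreducible webs for $\mathfrak{sl}_3$}, J. Algebraic Combin. \textbf{35} (2012), 611--632.

\end{thebibliography}

\end{document}
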